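\documentclass{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[all]{xy}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\com}{\mathrm{com}}
\newcommand{\Bcom}{B_{\com}}
\newcommand{\Ecom}{E_{\com}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\tK}{\widetilde{K}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Rec}{\mathrm{Rec}}
\newcommand{\Wh}{\mathrm{Wh}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\hofib}{\mathop{\mathrm{hofib}}}
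\newcommand{\colim}{\mathop{\mathrm{colim}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\title{Classifying spaces for commutativity of discrete general linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  For every field $k$ we express the homotopy type of $\Bcom GL(k)$ in
  terms of algebraic $K$-theory, without applying a plus construction.
  Its fundamental group is a central extension of a group of linear
  recurrent sequences of matrices, and its universal cover is an
  infinite loop space. The same method proves the analogues for $\Bcom$
  of Milnor's isomorphism conjecture and of the Friedlander--Mislin
  theorem in a stable range: for $k$ algebraically closed and $\ell$ a
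  prime invertible in $k$, the spaces $\Bcom GL_n(k)$ and $\Bcom U(n)$
  have the same mod $\ell$ homology in a range of degrees that tends to
  infinity with $n$.
\end{abstract}

\tableofcontents

\section{Introduction}

In a topological group $G$, the tuples of pairwise commuting elements
form a simplicial subspace of the nerve. Its realization
\[\Bcom G=|\Hom(\Z^\bullet,G)|\]
was defined by Adem, Cohen and Torres-Giese \cite{ACT}. Adem and G\'omez
\cite{AG} showed that it classifies principal bundles with commuting
transition functions. The homotopy fiber of the inclusion
$\iota\colon\Bcom G\to BG$ is called $\Ecom G$. Using only elements with
$g^m=1$ gives variants $B(\Z/m,G)$ and $E(\Z/m,G)$. When $G$ is
discrete, $\pi_1\Bcom G$ is the colimit of the abelian subgroups of $G$,
and $\Ecom G$ is equivalent to the poset of their cosets.

For matrix groups, the known homotopy types lie at two extremes.
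Antol\'{\i}n-Camarena, Gritschacher and Villarreal \cite{AGV} found
$\Ecom G$ and the cohomology of $\Bcom G$ for $G=O(2)$, $SU(2)$ and
$U(2)$. The discrete groups $SL_2(R)$, for $R$ a countable domain, are
treated in \cite{AFS}. These calculations use that distinct maximal
abelian subgroups meet only in the center, which fails for larger
matrices. At the other extreme, Gritschacher \cite{Gr} proved that
$\Bcom U\simeq\Omega^\infty(ku\wedge\CP^\infty)$, and Gritschacher and
Hausmann \cite{GH} computed the homotopy groups of $\Bcom O$.

These stable results come from group completion. For a discrete general
linear group, that method only describes the plus construction of a
Borel construction on $\Bcom G$ (compare \cite{AGLT}). It gives neither
the homotopy nor the homology of $\Bcom G$ itself. Okay and Williams
\cite{OW} met the same obstacle when they looked for a version for
$\Bcom$ of the Friedlander--Mislin comparison \cite{FM} between
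$G(\overline{\F}_p)$ and $G(\C)$. They proved one for the Borel
constructions of the conjugation action, and showed that the comparison
of the spaces themselves fails for $GL_2$. In this paper we remove both
the plus construction and the Borel construction.

\paragraph*{Summary of the main results.}
Let $k$ be a field and give $GL(k)=\bigcup_n GL_n(k)$ the discrete
topology. The description of $\Bcom GL(k)$ has two ingredients.

The first is the ring $\Rec(k)$ of linear recurrent sequences, that is,
of functions $\Z\to k$ whose translates span a finite-dimensional space.
The product is pointwise. Let $\cG(k)$ be the kernel of evaluation at
zero, $GL(\Rec(k))\to GL(k)$. A matrix $g\in GL(k)$ determines the
element $a\mapsto g^a$ of $\cG(k)$. This assignment respects products of
commuting matrices, so it induces a map $\Bcom GL(k)\to B\cG(k)$.

The second is the spectrum
\[K_{\com}(k)=\bigl|\,[q]\mapsto K^{\oplus}(\text{finite-dimensional
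  $k$-representations of }\Z^q)\,\bigr|,\]
where $K^\oplus$ is direct sum $K$-theory. The formula $a\mapsto g^a$
also gives a map $K_{\com}(k)\to K(\Rec(k))$. We denote its cofiber by
$\Wh(k)$, by analogy with the Whitehead spectrum of an assembly map. Both
spectra have $K(k)$ as a retract, and a tilde denotes the complementary
summand.

\begin{theorem}\label{thm:field}
  For every field $k$ there is a homotopy pullback square
  \[\xymatrix{
    \Bcom GL(k)\ar[r]\ar[d] & \Omega^\infty\tK_{\com}(k)\ar[d]\\
    B\cG(k)\ar[r] & \Omega^\infty\tK(\Rec(k)).}\]
  In particular:
  \begin{enumerate}
  \item The colimit of the abelian subgroups of $GL(k)$ fits in an exact
    sequence
    \[0\to\pi_2\Wh(k)\to\pi_1\Bcom GL(k)\to\cG(k)\to\pi_1\Wh(k)\to0,\]
    in which $\pi_2\Wh(k)$ is central.
  \item The common universal cover of $\Bcom GL(k)$ and $\Ecom GL(k)$ is
    an infinite loop space, and $\pi_i\Bcom GL(k)\cong\pi_{i+1}\Wh(k)$
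    for $i\geq2$.
  \end{enumerate}
\end{theorem}

This is a case of Theorem \ref{thm:square}, which holds over any ring
and for more general simplicial sets of tuples of matrices. Here are two
examples where the answer can be made explicit. Call a sequence in an
abelian group \emph{polynomial of degree at most $j$} if it has the form
$a\mapsto\sum_{r=0}^j\binom ar c_r$.

\begin{corollary}\label{cor:fpbar}
  Let $k=\overline{\F}_p$. Then $\pi_1\Bcom GL(k)$ is a central
  extension, by a $p$-primary torsion group, of the group of periodic
  sequences $f\colon\Z\to GL(k)$ such that $f(0)=1$ and $\det f$ is a
  homomorphism. For $j\geq2$,
  \[\pi_{2j-2}\Bcom GL(k)[\tfrac1p]\cong
    \frac{\{\text{periodic sequences in }k^\times\}}
    {\{\text{polynomial sequences of degree at most }j\}},
    \qquad \pi_{2j-1}\Bcom GL(k)[\tfrac1p]=0.\]
\end{corollary}

\begin{corollary}\label{cor:involutions}
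  Let $k$ be a field of characteristic different from $2$. The poset of
  cosets of elementary abelian $2$-subgroups of $GL(k)$ is an infinite
  loop space, namely
  \[E(\Z/2,GL(k))\simeq
    \Omega^\infty\hofib\bigl(K(k)\wedge\RP^\infty\to K(k)\bigr).\]
  After inverting $2$, its $i$-th homotopy group is $K_{i+1}(k)[\frac12]$.
\end{corollary}

The second corollary resembles Volodin's construction of $K$-theory
\cite{Vo}, with finite abelian subgroups in place of triangular ones.

\paragraph*{Application to bundle theory: locally constant commutative cocycles.}
For a Lie group $G$, write $G^\delta$ for the underlying discrete group.
Milnor \cite{Mi} conjectured that $BG^\delta\to BG$ is an isomorphism on
homology with finite coefficients, and Suslin \cite{Su2} proved this for
$GL(\C)$ and $GL(\R)$. The corresponding map for $\Bcom$ compares
locally constant commutative cocycles with continuous ones. We show that
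in large rank the two kinds of cocycle have the same mod $\ell$
characteristic classes. Thus the failure found in \cite{OW} disappears
in each degree as the rank grows.

\begin{theorem}\label{thm:milnor}
  Let $\ell$ be a prime and let $i\geq0$.
  \begin{enumerate}
  \item If $k$ is algebraically closed of characteristic different from
    $\ell$, then for all sufficiently large $n$
    \[H_i(\Bcom GL_n(k);\F_\ell)\cong H_i(\Bcom U(n);\F_\ell).\]
  \item For all sufficiently large $n$, the natural map
    $\Bcom GL_n(\C)^\delta\to\Bcom GL_n(\C)\simeq\Bcom U(n)$ is an
    isomorphism on $H_i(-;\F_\ell)$.
  \item The natural map
    $\Bcom GL(\R)^\delta\to\Bcom GL(\R)\simeq\Bcom O$ is an isomorphism
    on $H_*(-;\F_\ell)$.
  \end{enumerate}
\end{theorem}

Two things are left undetermined. We do not compute the contribution of
unipotent matrices to $K_{\com}(k)$, which is why $p$ is inverted in
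Corollary \ref{cor:fpbar}. Also, the bound on $n$ in Theorem
\ref{thm:milnor} comes from a compactness argument and is not explicit.

\begin{question}
  For $k$ algebraically closed, is the map
  $K(k)\wedge Bk^\times_+\to K_{\com}(k)$ given by the diagonalizable
  representations an equivalence? Does Theorem \ref{thm:milnor} hold in
  a range of degrees linear in $n$?
\end{question}

\section{A homotopy pullback square for spaces of matrices}\label{sec:square}

Limits and colimits of spaces, spectra and categories are taken in the
$\infty$-categorical sense. For an additive $\infty$-category $\cA$ we
write $\cA^\simeq$ for its space of objects and $K(\cA)$ for the
connective spectrum obtained by group completing $(\cA^\simeq,\oplus)$.
For a connective ring spectrum $\Lambda$ we write $\cP(\Lambda)$ for the
finitely generated projective right modules, so that
$K(\Lambda)=K(\cP(\Lambda))$. Finally, $M(B)$ denotes the
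$\N\times\N$ matrices over $B$ with finitely many non-zero entries.

Fix a ring $R$ and a cosimplicial ring $C^\bullet$ with $C^0=\Z$. Ring
homomorphisms form a simplicial set with one vertex, and we put
\[Y_n=|\Hom(C^\bullet,M_n(R))|.\]
The group $GL_n(R)$ acts on $Y_n$ by conjugation, and there are block
sum maps $\oplus\colon Y_n\times Y_m\to Y_{n+m}$. Adding the basepoint
of $Y_1$ defines $Y=\bigcup_nY_n$. For example, $C^q=\Z[\Z^q]$ gives
$Y=\Bcom GL(R)$.

Let $\cA_q$ be the category of modules $P\in\cP(R)$ equipped with a ring
homomorphism $C^q\to\End_R(P)$. These form a simplicial additive
category, which retracts onto $\cA_0=\cP(R)$. Put
\[K_C(R)=|K(\cA_\bullet)|,\qquad \cB=\colim\cA_\bullet,\qquad
  \Lambda=\End_{\cB}(R).\]
The colimit is formed in idempotent complete additive
$\infty$-categories, and $\Lambda$ is a connective ring spectrum. Every
$\cA_q\to\cB$ factors through $\cA_0$, so $R$ generates $\cB$ under sums
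and retracts, and $\cB=\cP(\Lambda)$. There are ring maps
$R\to\Lambda\to R$ composing to the identity. As before, a tilde denotes
the complement of $K(R)$.

\begin{theorem}\label{thm:square}
  There is a homotopy pullback square, natural in $R$,
  \[\xymatrix{
    Y\ar[r]\ar[d] & \Omega^\infty\tK_C(R)\ar[d]\\
    \hofib\bigl(BGL(\Lambda)\to BGL(R)\bigr)\ar[r]
      & \Omega^\infty\tK(\Lambda).}\]
  The top map factors naturally through $Y_{hGL(R)}$.
\end{theorem}

We use the following form of the group completion theorem \cite{RW}.
Suppose that $\cM$ is an $E_\infty$-monoid and that inverting one
element $u$ makes $\pi_0\cM$ a group. Then the map from the telescope of
$u$ to the group completion is acyclic, meaning that its homotopy fibers
have the integral homology of a point. On the base component it is the
plus construction for the commutator subgroup, which is perfect.

Apply this to $\cM=|\cA_\bullet^\simeq|$ and to $\cB^\simeq$, with
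$u=R$. The component of $R^n$ in $\cM$ is $(Y_n)_{hGL_n(R)}$, and group
completion commutes with realization. We obtain a square with acyclic
horizontal maps,
\begin{equation}\label{dgr:borel}
  \vcenter{\xymatrix{
    Y_{hGL(R)}\ar[r]\ar[d] & \Omega^\infty_0K_C(R)\ar[d]\\
    BGL(\Lambda)\ar[r] & \Omega^\infty_0K(\Lambda).}}
\end{equation}
Let $f\colon A\to A'$ be the map between the horizontal homotopy fibers.
We will show that $f$ is an equivalence. Both spaces are acyclic, so
this has to be detected with local coefficients.

Put $\Lambda_0=\pi_0\Lambda$. The fundamental group of the fiber of a
plus construction is the universal central extension of the perfect
subgroup that is killed. Thus $\pi_1A'$ is the Steinberg group
$\St=\St(\Lambda_0)$. For a $\Lambda_0$-bimodule $B$, it acts on $M(B)$
by conjugation, through the elementary group $E(\Lambda_0)$. Call a
$\St$-module \emph{matricial} if it has a finite filtration in which
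each quotient is a trivial module or a submodule of some $M(B)$.
Matricial modules are closed under submodules and extensions, and by
Lemma \ref{lem:bass} also under quotients.

\begin{lemma}\label{lem:pi1}
  The homomorphism $\pi_1Y\rtimes GL(R)\to GL(\Lambda_0)$ has central
  kernel, and $f$ is an isomorphism on $\pi_1$.
\end{lemma}

\begin{lemma}\label{lem:pii}
  For $i\geq2$, the $\St$-modules $\pi_iA$ and $\pi_iA'$ are matricial.
\end{lemma}

\begin{lemma}\label{lem:twisted}
  For every $\Lambda_0$-bimodule $T$, the map $f$ is an isomorphism on
  $H_*(-;M(T))$.
\end{lemma}

We first deduce the theorem from these three lemmas.

\begin{proof}[Proof of Theorem \ref{thm:square}]
  Suppose that $f$ is not an equivalence. By Lemma \ref{lem:pi1} there
  is a least $i\geq2$ for which $N=\pi_i(A',A)$ is non-zero. The
  Hurewicz theorem for the universal covers gives
  \[H_i(A',A;D)\cong(N\otimes D)_{\St}\]
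  for every $\St$-module $D$. By Lemma \ref{lem:pii} the module $N$ is
  matricial. So it has a non-zero equivariant map either to a trivial
  module or to some $M(B)$.

  In the first case $H_i(A',A;\Z)\neq0$, although $A$ and $A'$ are
  acyclic. In the second case let $T=\Hom(B,\Q/\Z)$, with
  $(\lambda t\mu)(b)=t(\mu b\lambda)$. The pairing
  \[M(B)\otimes M(T)\to\Q/\Z,\qquad
    b\otimes t\mapsto\sum_{r,s}t_{sr}(b_{rs}),\]
  is invariant under conjugation and detects every non-zero element of
  $M(B)$. Hence $(N\otimes M(T))_{\St}\neq0$, contradicting Lemma
  \ref{lem:twisted}.

  Therefore (\ref{dgr:borel}) is a homotopy pullback. Its two rows map
  compatibly to $BGL(R)\to\Omega^\infty_0K(R)$, and we take homotopy
  fibers. The spectrum $\tK_C(R)$ is connected, and adding the other
  components of the lower right corner does not change the pullback.
  This gives the stated square.
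\end{proof}

\subsection{Recovering a ring from a sequence of groups}

Lemmas \ref{lem:pi1} and \ref{lem:pii} both follow from one algebraic
statement. A \emph{block system} is a sequence of groups $\Gamma_n$,
$n\geq0$, with associative and unital homomorphisms
$\oplus\colon\Gamma_n\times\Gamma_m\to\Gamma_{n+m}$ and with
homomorphisms $GL_n(\Z)\to\Gamma_n$ compatible with $\oplus$, such that
\begin{itemize}
\item[(S)] the permutation matrix exchanging the two blocks conjugates
  $g\oplus h$ to $h\oplus g$;
\item[(D)] for $g\in\Gamma_n$, the element $g\oplus g$ commutes with
  $\left(\begin{smallmatrix}1_n&1_n\\0&1_n\end{smallmatrix}\right)$.
\end{itemize}
We write $\Gamma$ for the colimit along $g\mapsto g\oplus1$.

The groups $GL_n(R)$ form a block system. So do the groups
\[\pi_1Y_n\rtimes GL_n(R)\qquad\text{and}\qquad
  \pi_iY_n\rtimes(\pi_1Y_n\rtimes GL_n(R))\quad(i\geq2).\]
Indeed, (S) holds on the spaces $Y_n$, and the matrix in (D) fixes every
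point $y\oplus y$ of $Y_{2n}$.

The next lemma is in the spirit of the coordinatization of groups graded
by root systems \cite{Shi}. Here the root subgroups are not given in
advance, and we construct them from (D).

\begin{lemma}\label{lem:ring}
  For every block system there are a ring $L$ and a map of block systems
  $\rho\colon\Gamma_\bullet\to GL_\bullet(L)$ such that:
  \begin{enumerate}
  \item the kernel of $\rho\colon\Gamma\to GL(L)$ is central and its
    image contains $E(L)$;
  \item every map of block systems $\Gamma_\bullet\to GL_\bullet(L')$ is
    the composite of $\rho$ and the map induced by a ring homomorphism
    $L\to L'$.
  \end{enumerate}
  For $\Gamma_\bullet=GL_\bullet(R)$ one gets $L=R$ and
  $\rho=\mathrm{id}$.
\end{lemma}

\begin{proof}
  Letting permutations act by conjugation makes $\Gamma_\bullet$ a
  functor on finite sets and injections. By taking colimits it defines a
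  group $\Gamma(J)$ for every set $J$. By (S), elements supported on
  disjoint subsets commute. An injection between infinite sets induces
  an injective homomorphism.

  We work in $\Gamma(\N\times\{1,2,3\})\cong\Gamma$. For $g\in\Gamma$,
  let $g_a$ be its copy on the block $\N\times\{a\}$. For
  $\alpha\in M(\Z)$ and $a\neq b$, let $e_{ab}(\alpha)$ be the block
  elementary matrix. By (D), for $g\in\Gamma_n$ we have
  \begin{equation}\label{eq:x}
    x_{ab}(g):=g_a\,e_{ab}(1_n)\,g_a^{-1}=g_b^{-1}\,e_{ab}(1_n)\,g_b.
  \end{equation}
  Let $U_{ab}$ be the subgroup generated by all conjugates of the
  $e_{ab}(\alpha)$ by elements $g_ah_b$. If $g,h\in\Gamma_n$ and
  $\alpha\in GL_n(\Z)$, this conjugate is $x_{ab}(g\alpha h^{-1})$.
  Since $GL_n(\Z)$ spans $M_n(\Z)$ additively, any finite subset of
  $U_{ab}$ lies in the subgroup generated by $x_{ab}(\Gamma_n)$ for all
  large $n$.

  The matrices $e_{ab}=e_{ab}(1_n)$ satisfy $[e_{12},e_{13}]=1$,
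  $[e_{13},e_{23}]=1$ and $[e_{12},e_{23}]=e_{13}$. Conjugate these
  relations by $g_2^{-1}h_3^{-1}$, $g_1h_2$ and $g_1h_3^{-1}$,
  respectively, where $g,h\in\Gamma_n$. Using (\ref{eq:x}) we get
  \[[x_{12}(g),x_{13}(h)]=1,\qquad [x_{13}(g),x_{23}(h)]=1,\qquad
    [x_{12}(g),x_{23}(h)]=x_{13}(gh).\]
  So $U_{13}$ is a central subgroup of the group generated by $U_{12}$
  and $U_{23}$, and the commutator is a bimultiplicative map
  $U_{12}\times U_{23}\to U_{13}$.

  Permuting the blocks identifies all the $U_{ab}$ with one abelian
  group $\fm$. Let $\rho(g)\in\fm$ correspond to $x_{ab}(g)$. The
  commutator gives $\fm$ a biadditive product with
  $\rho(g)\rho(h)=\rho(gh)$ for $g,h\in\Gamma_n$. It is associative,
  because any three elements lie in the span of some $\rho(\Gamma_n)$.
  The map $\alpha\mapsto e_{12}(\alpha)$ is a ring homomorphism
  $M(\Z)\to\fm$, and $\rho(\Gamma_n)$ consists of units of
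  $1_n\fm1_n$. Thus $\fm=\bigcup_n1_n\fm1_n$, and the matrix units
  $E_{rs}$ identify $\fm$ with $M(L)$, where $L=E_{11}\fm E_{11}$.

  We have obtained homomorphisms $\rho\colon\Gamma_n\to GL_n(L)$ which
  are the usual ones on $GL_n(\Z)$. Elements with disjoint supports
  commute, so $\rho(g\oplus1)=\rho(g)+E_{n+1,n+1}$. Together with (S),
  this shows that $\rho$ is a map of block systems. It sends the element
  of $U_{ab}$ corresponding to $m\in M(L)$ to the block elementary
  matrix $e_{ab}(m)$, since it does so on generators. Hence its image
  contains $E(L)$.

  Suppose that $g,h\in\Gamma_n$ and $\rho(g)=1_n$. By (\ref{eq:x}),
  $g_1$ commutes with $e_{12}$ and $e_{21}$. It therefore commutes with
  \[e_{21}e_{12}^{-1}e_{21}=
    \begin{pmatrix}0&-1_n\\1_n&0\end{pmatrix},\]
  which conjugates $g_1$ to $g_2$. So $g_1=g_2$, and this element
  commutes with $h_1$. This proves (1).

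  A map of block systems $\sigma\colon\Gamma_\bullet\to GL_\bullet(L')$
  sends $x_{ab}(g)$ to $e_{ab}(\sigma(g))$. It thus induces a ring
  homomorphism $M(L)\to M(L')$ which preserves matrix units and takes
  $\rho(g)$ to $\sigma(g)$. This proves (2). The last assertion holds
  because $GL_n(R)$ spans $M_n(R)$ additively for $n\geq2$.
\end{proof}

\subsection{The homotopy groups of the acyclic fibers}

We need the universal property of $\Lambda_0$. Let $L$ be an ordinary
ring. A ring map $\Lambda\to L$ is an additive functor $\cB\to\cP(L)$
together with an identification of the image of $R$ with $L$. Since
$\cB=\colim\cA_\bullet$, homomorphisms $\Lambda_0\to L$ correspond
bijectively to the following data, which we call \emph{cocycles}:
\begin{quote}
  a ring homomorphism $R\to L$, and a natural automorphism $\theta$ of
  the functor $V\mapsto V\otimes_RL$ on $\cA_1$, such that
  $\theta_{d_1W}=\theta_{d_2W}\theta_{d_0W}$ for all $W\in\cA_2$.
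\end{quote}
Every object of $\cA_q$ is a summand of one whose underlying module is
some $R^n$. It is therefore enough to define $\theta$, and to check the
relation, on such objects.

\begin{proof}[Proof of Lemma \ref{lem:pi1}]
  Let $\Gamma_n=\pi_1Y_n\rtimes GL_n(R)$, let
  $\sigma\colon\Gamma_\bullet\to GL_\bullet(\Lambda_0)$ be induced by
  $\cM\to\cB^\simeq$, and let $L$ and $\rho$ be as in Lemma
  \ref{lem:ring}. An object $V\in\cA_1$ with underlying module $R^n$ is
  an edge of $Y_n$. These loops $[V]$ generate $\pi_1Y_n$, and
  $V\mapsto\sigma[V]$ is the universal cocycle.

  By Lemma \ref{lem:ring} for $GL_\bullet(R)$, the restriction of $\rho$
  to $GL_\bullet(R)$ is induced by a ring homomorphism $R\to L$. Put
  $\theta_V=\rho[V]$. If $t\colon V'\to V$ is a morphism in $\cA_1$,
  then $\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$ fixes
  the edge $V\oplus V'$, and so commutes with $[V]\oplus[V']$. Applying
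  $\rho$ gives $\theta_Vt=t\theta_{V'}$, so $\theta$ is natural. The
  cocycle relation already holds in $\pi_1Y_n$. We obtain
  $\phi\colon\Lambda_0\to L$ with $\phi\sigma=\rho$.

  Part (2) of Lemma \ref{lem:ring} gives $\psi\colon L\to\Lambda_0$ with
  $\psi\rho=\sigma$. The composite $\psi\phi$ preserves the universal
  cocycle, so it is the identity and $\psi$ is onto. By part (1), the
  kernel of $\sigma$ is central and its image contains $E(\Lambda_0)$.
  Hence $[\Gamma,\Gamma]\to E(\Lambda_0)$ is a central extension of
  perfect groups. It induces an isomorphism of their universal central
  extensions, which are $\pi_1A$ and $\pi_1A'$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:pii}]
  In any fibration, the fundamental group of the fiber acts trivially on
  the images of the boundary maps. So it suffices to treat
  $\pi_iBGL(\Lambda)$ and $\pi_i(Y_{hGL(R)})=\pi_iY$. The first of these
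  is $M(\pi_{i-1}\Lambda)$.

  For the second, keep the notation of the last proof and apply Lemma
  \ref{lem:ring} to the block system $\pi_iY_n\rtimes\Gamma_n$. This
  gives a ring $L'$ and a map $\rho'$. By part (2) and the identity
  $\rho=\phi\sigma$, the restriction of $\rho'$ to $\Gamma$ is $\sigma$
  followed by a ring homomorphism $\Lambda_0\to L'$.

  The kernel of $\rho'$ on $\pi_iY$ is central, so it is a trivial
  module. The image $\rho'(\pi_iY)$ is an abelian subgroup of $GL(L')$
  normalized by $E(L')$. By Lemma \ref{lem:bass} it lies in $1+M(B)$ for
  an ideal $B\subset L'$ with $B^2=0$. Subtracting $1$ embeds it in
  $M(B)$ as a $\St$-module.
\end{proof}

\subsection{Homology with matrix coefficients}

A bimodule on an additive $\infty$-category $\cA$ is a biadditive
functor $T$ from $\cA^{\mathrm{op}}\times\cA$ to spectra, and
$\THH(\cA;T)$ is its coend. A $\Lambda$-bimodule $T$ defines the
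bimodule $\Hom_\Lambda(V,W\otimes_\Lambda T)$ on $\cB$. We use the same
letter for this bimodule and for its restrictions to the $\cA_q$.

\begin{lemma}\label{lem:thh}
  For every $\Lambda$-bimodule spectrum $T$, the map
  $|\THH(\cA_\bullet;T)|\to\THH(\cB;T)$ is an equivalence.
\end{lemma}

\begin{proof}
  Both sides are exact and preserve colimits in $T$, so we may take
  $T=\Lambda\wedge\Lambda$. Then $T(V,W)=G(V)\wedge F(W)$, where
  $G=\cB(-,R)$ and $F=\cB(R,-)$. Maps from the coend to a spectrum $Z$
  are natural transformations from $F$ to $\mathrm{map}(G,Z)$. The
  $\infty$-category of additive functors from $\cB$ to spectra is the
  limit of those for the $\cA_q$. So the same is true of its mapping
  spectra, which proves the claim.
\end{proof}

For $T$ connective, write $\tK(\cA\ltimes T)$ for the relative
$K$-theory of the split square-zero extension. The Dundas--McCarthy
theorem is an equivalence, natural in the pair $(\cA,T)$,
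\begin{equation}\label{eq:dm}
  \colim_m\Sigma^{-m-1}\tK(\cA\ltimes\Sigma^mT)\simeq\THH(\cA;T).
\end{equation}
See \cite{DM} for rings, \cite[Chapter 5]{DGM} for connective ring
spectra, and \cite{HNS} for the formulation natural in categories. The
link between the left side and the homology of an acyclic fiber goes
back to Waldhausen and Kassel; see \cite{Ka}.

\begin{proof}[Proof of Lemma \ref{lem:twisted}]
  For $m\geq1$, the category $\cA_q\ltimes\Sigma^mT$ is the pullback to
  $\cA_q$ of $\cP(\Lambda\oplus\Sigma^mT)\to\cB$. Realization of spaces
  commutes with base change, so
  \[\cM^m:=|(\cA_\bullet\ltimes\Sigma^mT)^\simeq|\simeq
    \cM\times_{\cB^\simeq}\cP(\Lambda\oplus\Sigma^mT)^\simeq.\]
  The base component of the telescope of $\cM^m$ thus fibers over
  $Y_{hGL(R)}$, with a section. The fiber is the Eilenberg--MacLane
  space $K(M(T),m+1)$. Let $A^m\to A$ be the pullback of this fibration,
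  and let $Q^m=|\tK(\cA_\bullet\ltimes\Sigma^mT)|$.

  Apply the group completion theorem to $\cM^m$ and take fibers over
  $\Omega_0^\infty K_C(R)$. This gives an acyclic map
  $A^m\to\Omega^\infty Q^m$. As $A$ is acyclic, we get maps of spectra
  \[\Sigma^{m+1}C_*(A;M(T))\longleftarrow\Sigma^\infty(A^m/A)\simeq
    \Sigma^\infty\Omega^\infty Q^m\longrightarrow Q^m.\]
  The right map is the counit, and the left one is induced by the counit
  on each fiber. The middle term is $m$-connected, and hence so is
  $Q^m$. By the Freudenthal theorem both maps are $2m$-connected.

  The construction is natural in the bimodule $\Sigma^mT$, so we may
  desuspend and pass to the colimit over $m$. By (\ref{eq:dm}),
  \[C_*(A;M(T))\simeq|\THH(\cA_\bullet;T)|.\]
  The same construction for $\cB$ gives $C_*(A';M(T))\simeq\THH(\cB;T)$,
  compatibly with $f$. Now apply Lemma \ref{lem:thh}.
\end{proof}

\section{The homotopy type of $\Bcom GL(k)$}

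In this section $R=k$ is a field and $C^q=\Z[\tau^q]$, where $\tau$ is
$\Z$ or $\Z/m$. Then $\cA_q$ is the category of finite-dimensional
representations of $\tau^q$, and $Y$ is $\Bcom GL(k)$ or
$B(\Z/m,GL(k))$. To apply Theorem \ref{thm:square} we must identify
$\Lambda$.

\subsection{The ring of recurrent sequences}

Let $H$ be the $k$-algebra of functions $\tau\to k$ that are matrix
coefficients of finite-dimensional representations. It is $\Rec(k)$ for
$\tau=\Z$, and $k^m$ for $\tau=\Z/m$. The corresponding algebra for
$\tau^q$ is $H^{\otimes q}$. It is the union of its finite-dimensional
subrepresentations, and
\begin{equation}\label{eq:dual}
  V^*\cong\Hom_{\tau^q}(V,H^{\otimes q})\qquad\text{for }V\in\cA_q.
\end{equation}
The formula $\theta_g=(a\mapsto g^a)$ is a cocycle with values in $H$,
so it defines a ring map $\Lambda\to H$.

\begin{proposition}\label{prop:rec}
  The map $\Lambda\to H$ is an equivalence.
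\end{proposition}

\begin{proof}
  We begin with $\pi_0$. Let $\theta$ be a cocycle with values in a ring
  $L$. Naturality for scalar endomorphisms shows that the entries of
  $\theta_V$ commute with $k$. By (\ref{eq:dual}), $H$ is the coend of
  $V^*\otimes_kV$ over $\cA_1$. So there is a unique $k$-linear map
  $H\to L$ taking each coefficient $a\mapsto\xi(g^av)$ to
  $\xi(\theta_gv)$. The cocycle relation for the pair $(1,1)$ shows that
  this map is unital. The relation for the pair $(g\otimes1,1\otimes h)$
  reads
  \[\theta_{g\otimes h}=(\theta_g\otimes1)(1\otimes\theta_h),\]
  and shows that the map is multiplicative. So $H$ has the universal
  property of $\Lambda_0$.

  Next, Lemma \ref{lem:thh} with $T=H\wedge H$ expresses
  $H\otimes_\Lambda H$ as the realization of the coends
  \[\int^{V\in\cA_q}(H\otimes_kV^*)\wedge(V\otimes_kH).\]
  By (\ref{eq:dual}), the first factor is a filtered colimit of
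  representable functors. The coend is therefore the discrete group
  $H^{\otimes(q+2)}$.

  To find the face maps, use the vertex $0$ of $[q]$ to identify the
  first factor and the vertex $q$ to identify the second. Let $V$ be
  given by commuting matrices $g_1,\dots,g_q$. The class of
  $\xi\otimes v$ is then the function
  \[(a_0,\dots,a_{q+1})\longmapsto
    \xi(a_0)\,g_1^{a_1}\cdots g_q^{a_q}\,v(a_{q+1}).\]
  An inner face $d_j$ multiplies $g_j$ and $g_{j+1}$. The outer faces
  replace $\xi$ by $\xi\theta_{g_1}$ and $v$ by $\theta_{g_q}v$. In
  every case $d_j$ is restriction to $a_j=a_{j+1}$. So we have the bar
  construction $B(H,H,H)$ over $k$, and $H\otimes_\Lambda H\simeq H$ is
  discrete.

  If $j\geq1$ were least with $\pi_j\Lambda\neq0$, then
  $\pi_{j+1}(H\otimes_\Lambda H)\cong\pi_j\Lambda$ would be non-zero.
  Hence $\Lambda$ is discrete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:field}]
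  The retraction $\Lambda\to k$ corresponds to the cocycle $\theta=1$,
  so it is evaluation at zero. The square is now that of Theorem
  \ref{thm:square}. It gives a homotopy fiber sequence
  \[\Omega^{\infty+1}\Wh(k)\longrightarrow\Bcom GL(k)\longrightarrow
    B\cG(k).\]
  Since $\cG(k)$ is discrete, this implies (2) and the exact sequence in
  (1). Centrality is part of Lemma \ref{lem:pi1}.
\end{proof}

For $\tau=\Z/m$, write $K_{\Z/m}(k)$ for $K_C(k)$. In this case the
homotopy pullback reads
\begin{equation}\label{dgr:torsion}
  \vcenter{\xymatrix{
    B(\Z/m,GL(k))\ar[r]\ar[d] & \Omega^\infty\tK_{\Z/m}(k)\ar[d]\\
    BGL(k)^{m-1}\ar[r] & (BGL(k)^+)^{m-1}.}}
\end{equation}
In particular its top map is acyclic.

\begin{proof}[Proof of Corollary \ref{cor:involutions}]
  For $m=2$, the left map in (\ref{dgr:torsion}) is the inclusion into
  $BGL(k)$, whose homotopy fiber is $E(\Z/2,GL(k))$. Splitting a
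  representation into eigenspaces identifies $\cA_q$ with a product of
  copies of $\cP(k)$ indexed by the $q$-simplices of $B\{\pm1\}$. Hence
  $\tK_{\Z/2}(k)\simeq K(k)\wedge\RP^\infty$. This spectrum vanishes
  after inverting $2$.
\end{proof}

\subsection{Reduction to diagonalizable matrices}

\begin{lemma}\label{lem:semisimple}
  Give $GL_n(k)$ the discrete topology.
  \begin{enumerate}
  \item Let $k$ be $\R$, or an algebraically closed field in which
    $\ell$ is invertible. Then the inclusion
    $\bigcup_jB(\Z/\ell^j,GL_n(k))\subset\Bcom GL_n(k)$ is an
    $\F_\ell$-homology isomorphism.
  \item Let $k$ be algebraically closed of characteristic $p>0$. Then
    the inclusion of the diagonalizable tuples in $\Bcom GL_n(k)$ is a
    $\Z[\frac1p]$-homology isomorphism.
  \end{enumerate}
\end{lemma}

\begin{proof}
  A commuting tuple lies in a least commutative subalgebra
  $S\subset M_n(k)$. So $\Bcom GL_n(k)$ is the homotopy colimit of the
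  spaces $BS^\times$ over the poset of commutative subalgebras. The two
  subspaces have the same description, with $S^\times$ replaced by its
  subgroup of elements of $\ell$-power order, or of diagonalizable
  elements.

  The group $S^\times$ is the product of $1+\mathrm{rad}\,S$ and the
  unit groups of the residue fields. Its quotient by the subgroup is
  therefore uniquely $\ell$-divisible in case (1), and a $p$-primary
  torsion group in case (2). Both claims follow.
\end{proof}

We will use two theorems of Suslin \cite{Su1,Su2}. First, the maps
$K(\C)\to ku$ and $K(\R)\to ko$ are equivalences mod $\ell$. Second, if
$k$ is algebraically closed and $\ell$ is invertible in $k$, then
$K(k)^\wedge_\ell\simeq ku^\wedge_\ell$. For $k=\overline{\F}_p$, this
equivalence is induced by ring homomorphisms $k\leftarrow W(k)\to\C$,
where $W(k)$ is the ring of Witt vectors. So it respects products and
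roots of unity.

\begin{proof}[Proof of Corollary \ref{cor:fpbar}]
  Invertible matrices over $k=\overline{\F}_p$ have finite order, so
  $\Rec(k)$ is the ring of periodic sequences. Thus $K_i(\Rec(k))$ is
  the group of periodic sequences in $K_i(k)$. By Quillen \cite{Qu},
  $K_{2j-1}(k)\cong k^\times$ and $K_{2j}(k)=0$ for $j\geq1$.

  Take homotopy orbits in Lemma \ref{lem:semisimple}(2) and group
  complete. This shows that $K(k)\wedge Bk^\times_+\to K_{\com}(k)$ is
  an equivalence after inverting $p$. Compose it with the map to
  $K(\Rec(k))$ and with evaluation at $a\in\Z$. The result is the
  $K(k)$-linear map classified by the $a$-th power of the tautological
  line bundle $\mathcal L$.

  After completion at $\ell\neq p$, this becomes the map
  $ku\wedge\CP^\infty_+\to ku$ classified by $\mathcal L^a$. The group
  $ku_{2j}(\CP^\infty)$ has a basis $u^{j-r}\beta_r$, $0\leq r\leq j$,
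  where $u$ is the Bott class and the $\beta_r$ are dual to the powers
  of $u^{-1}(\mathcal L-1)$. The map sends $u^{j-r}\beta_r$ to
  $\binom ar u^j$.

  Before completion, the homotopy groups of both spectra are torsion in
  positive degrees. Their $\ell$-primary parts therefore vanish in even
  degrees. In degree $2j-1$ they are obtained from the completed groups
  in degree $2j$ by tensoring with $\Z/\ell^\infty$. Hence, after
  inverting $p$, the map $\pi_{2j-1}K_{\com}(k)\to K_{2j-1}(\Rec(k))$ is
  an isomorphism onto the polynomial sequences of degree at most $j$.

  With Theorem \ref{thm:field}, this gives the higher homotopy groups
  and shows that $\pi_2\Wh(k)[\frac1p]=0$. The group $K_1(\Rec(k))$ is a
  torsion group without $p$-torsion, so the case $j=1$ also identifies
  the kernel of $\cG(k)\to\pi_1\Wh(k)$.
\end{proof}

\section{Homology of $\Bcom GL_n(k)$}

This section proves Theorem \ref{thm:milnor}. All homology has
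coefficients in $\F_\ell$, and $k$ is a field in which $\ell$ is
invertible. We replace commuting matrices by their eigenspace
decompositions, compute the stable homology, and then return to finite
rank.

\subsection{Spaces of decompositions}

Let $V$ be a finite-dimensional $k$-vector space and $X$ a pointed
simplicial set. Define $Y_V(X)$ to have as $q$-simplices the
decompositions $V=\bigoplus_{x\in X_q}V_x$, where the structure maps add
up the summands over each fiber. Write $Y_n(X)$ when $V=k^n$, and
$Y(X)=\bigcup_nY_n(X)$. The \emph{rank} of a decomposition is the
codimension of the summand $V_*$ at the basepoint. Let
$\overline Y_V(X)$ be the quotient of $Y_V(X)$ by the decompositions of
rank less than $\dim V$.

Using orthogonal decompositions of $\C^n$, with their usual topology,
gives Segal's spaces $Y^u_n(X)$ \cite{Se}. Allowing all decompositions
of $\C^n$, again with the usual topology, does not change the homotopy
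type. For $k=\C$ this gives a map $Y_n(X)\to Y^u_n(X)$. By the spectral
theorem, $Y_n^u(BS^1)\simeq\Bcom U(n)$.

\begin{lemma}\label{lem:decomp}\leavevmode
  \begin{enumerate}
  \item If the relative homology of $X\to X'$ vanishes through degree
    $d$, the same is true of $Y_n(X)\to Y_n(X')$ and of
    $Y^u_n(X)\to Y^u_n(X')$.
  \item If $X$ is connected, then $\widetilde H_i(\overline Y_V(X))=0$
    for $i<\dim V$.
  \item If $X$ is connected, then $H_i(Y^u_n(X))\cong H_i(Y^u(X))$ for
    $i<n$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For (1), filter by the number $r$ of non-zero summands. The quotients
  are $(X^r/\Delta)\wedge_{\Sigma_r}(D_r)_+$. Here $\Delta$ is the fat
  diagonal, and $D_r$ is the free $\Sigma_r$-space of ordered
  decompositions into $r$ non-zero summands. The fat diagonal is a
  homotopy colimit of smaller powers of $X$, so the claim holds for each
  quotient.

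  For (2), first let $X=S^1$. The non-degenerate simplices of
  $\overline Y_V(S^1)$ are the ordered decompositions of $V$ into
  non-zero summands. Its reduced chain complex is thus that of the split
  building of $V$, shifted up by two. Charney proved that this building
  is a wedge of spheres of dimension $\dim V-2$
  \cite[Theorem 1.1]{Ch}. The case of a wedge of circles follows from
  \[\overline Y_V(X\vee X')=\bigvee_{V=V'\oplus V''}
    \overline Y_{V'}(X)\wedge\overline Y_{V''}(X').\]
  Every connected $X$ is equivalent to the realization of a simplicial
  space whose terms are equivalent to wedges of circles, for instance by
  using the Kan loop group. The functor $\overline Y_V$ commutes with
  realization, and it preserves homology isomorphisms by the argument
  for (1). This proves (2).

  The same argument works for the unitary quotients $\overline Y^u_r$,
  since the Cayley transform gives $\overline Y^u_r(S^1)\cong S^{r^2}$.
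  The rank $r$ layer of $Y^u_n(X)$ is
  $(U(n)/U(n-r))_+\wedge_{U(r)}\overline Y^u_r(X)$, and the Stiefel
  manifold is $2(n-r)$-connected. So every layer of the pair
  $(Y^u(X),Y^u_n(X))$ has trivial homology through degree $n$, which
  gives (3).
\end{proof}

\subsection{The stable range}

Throughout this subsection $X$ is a finite, simply connected simplicial
set with one vertex. Take $C^q=\Z^{X_q}$ in Section \ref{sec:square},
and write $Y_n(X;R)$ for the resulting spaces. Their simplices are
families of orthogonal idempotent matrices with sum $1$, so
$Y_n(X;k)=Y_n(X)$.

\begin{proposition}\label{prop:stable}
  If $\ell$ is invertible in $R$, then
  $Y(X;R)\to\Omega^\infty(K(R)\wedge X)$ is an $\F_\ell$-homology
  isomorphism.
\end{proposition}

\begin{proof}
  The category $\cA_q$ is the sum of copies of $\cP(R)$ indexed by
  $X_q$. Hence $\tK_C(R)=K(R)\wedge X$. Modules over $\cB$ are local
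  systems of $R$-module spectra on $X$, so
  $\Lambda\simeq R\wedge\Omega X_+$.

  The fiber $F$ of $BGL(\Lambda)\to BGL(R)$ is therefore simply
  connected, with homotopy groups $M(H_j(\Omega X;R))$ for $j\geq1$.
  These are $\Z[\frac1\ell]$-modules, so $F$ is $\F_\ell$-acyclic. It
  follows that $BGL(\Lambda)^+\to BGL(R)^+$ is a homology isomorphism,
  so the factor $\Omega_0^\infty\tK(\Lambda)$ is $\F_\ell$-acyclic too.
  It is simply connected because $\Lambda_0=R$. Thus the bottom map in
  Theorem \ref{thm:square} has an $\F_\ell$-acyclic fiber, and so does
  the top map.
\end{proof}

In particular $GL(k)$ acts trivially on $H_*(Y(X))$. We need a version
of this in finite rank that is uniform over all homology classes. It
follows by the method of acyclic models, because Proposition
\ref{prop:stable} holds for rings and not only for fields.

\begin{lemma}\label{lem:uniform}
  Given $i$ and $d$, there is an $n\geq d$ such that $GL_d(k)$ acts
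  trivially on the image of $H_i(Y_d(X))\to H_i(Y_n(X))$.
\end{lemma}

\begin{proof}
  Work in the $\infty$-category of functors from finitely generated
  commutative $k$-algebras $R$ to the derived category of $\F_\ell$. Let
  $P(R)$ be the part in degrees at most $i$ of the unnormalized chain
  complex of $GL_d(R)\times Y_d(X;R)$. In each degree the simplices are
  the $R$-points of an affine scheme of finite type. So $P$ is a bounded
  complex of linearized corepresentable functors, and is a compact
  object.

  The difference of the action and the projection is a map
  \[P\longrightarrow C_*(Y(X;-))=\colim_nC_*(Y_n(X;-)).\]
  It is null, because the natural homology isomorphism of Proposition
  \ref{prop:stable} factors through the homotopy orbits. By compactness
  it is null for some finite $n$. Evaluating at $R=k$ proves the lemma.
\end{proof}

The remaining step is Quillen's stability argument, in the form used for
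representation stability in \cite{PuS}.

\begin{proposition}\label{prop:range}
  For each $i$, the map $H_i(Y_n(X))\to H_i(Y(X))$ is an isomorphism for
  all sufficiently large $n$.
\end{proposition}

\begin{proof}
  Let $W_\bullet(V)$ be the semi-simplicial set whose $a$-simplices are
  tuples $(v_0,\dots,v_a,U)$, with $v_j\neq0$ and
  $V=kv_0\oplus\dots\oplus kv_a\oplus U$. The $j$-th face moves $v_j$
  into $U$. The connectivity of $W_\bullet(V)$ tends to infinity with
  $\dim V$ \cite[Section 5.3]{RWW}. Let $W_{-1}(V)$ consist of $U=V$
  alone, and form the double complex
  \[\bigoplus_{(v_0,\dots,v_a,U)\in W_a(V)}C_b(Y_U(X)),\qquad a\geq-1,\]
  in which the $j$-th face places $kv_j$ at the basepoint of $X$. Filter
  it by rank. The $r$-th quotient is
  \[\bigoplus_{V=V'\oplus V_*,\ \dim V'=r}
    \widetilde C_*(\overline Y_{V'}(X))\otimes
    \widetilde C_*(W_\bullet(V_*)).\]
  By Lemma \ref{lem:decomp}(2), the total complex is acyclic in a range
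  that tends to infinity with $n=\dim V$. In that range, the spectral
  sequence with
  \[E^1_{ab}=\bigoplus_{W_a(V)}H_b(Y_U(X))\]
  converges to zero.

  Assume by induction that the proposition holds in degrees $b<i$. For
  such $b$ and for $U$ of large dimension, $H_b(Y_U(X))$ is canonically
  identified with $H_b(Y(X))$, because $GL(k)$ acts trivially on the
  latter. For large $n$, the $b$-th row therefore agrees with
  $\widetilde C_*(W_\bullet(V);H_b(Y(X)))$ in columns $a\leq i+2$. So
  $E^2_{ab}=0$ for $b<i$ and $a\leq i+1$, which forces
  $E^2_{-1,i}=E^2_{0,i}=0$. In other words, there is a $d$ such that
  \begin{equation}\label{eq:presentation}
    \bigoplus_{W_1(V)}H_i(Y_U(X))\to\bigoplus_{W_0(V)}H_i(Y_U(X))\to
    H_i(Y_V(X))\to0
  \end{equation}
  is exact whenever $n>d$.

  It follows that $H_i(Y_n(X))$ is spanned by the $GL_n(k)$-translates
  of the image of $H_i(Y_d(X))$. That image is fixed pointwise by
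  $1_d\oplus GL_{n-d}(k)$. For large $n$, Lemma \ref{lem:uniform} shows
  that it is also fixed pointwise by $GL_{d+1}(k)$. These two subgroups
  generate $GL_n(k)$. So for large $n$ the action on $H_i(Y_n(X))$ is
  trivial and the stabilization maps are onto.

  Once this holds in ranks $n-2$ and $n-1$, the cokernel of the first
  map in (\ref{eq:presentation}) is
  $H_0(W_\bullet(V))\otimes H_i(Y_{n-1}(X))$. Since $W_\bullet(V)$ is
  connected for large $n$, stabilization
  $H_i(Y_{n-1}(X))\to H_i(Y_n(X))$ is then an isomorphism.
\end{proof}

\subsection{Comparison with the Lie groups}

\begin{proof}[Proof of Theorem \ref{thm:milnor}, parts (1) and (2)]
  Let $\mu\subset k^\times$ be the group of roots of unity of
  $\ell$-power order. Simultaneous diagonalization identifies
  $\bigcup_jB(\Z/\ell^j,GL_n(k))$ with $Y_n(B\mu)$. Choose an embedding
  $\mu\to S^1$, using the inclusion when $k=\C$. Then $B\mu\to BS^1$ is
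  an $\F_\ell$-homology isomorphism. Choose also an $(i+1)$-connected
  map $X\to BS^1$, where $X$ is a finite simplicial model with one
  vertex for a complex projective space.

  By Lemmas \ref{lem:semisimple} and \ref{lem:decomp}(1), and
  Propositions \ref{prop:stable} and \ref{prop:range}, all the maps in
  \[\Bcom GL_n(k)\leftarrow Y_n(B\mu)\to Y_n(BS^1)\leftarrow Y_n(X)\to
    \Omega^\infty(K(k)\wedge X)\]
  are isomorphisms on $H_i$ for large $n$.

  Perform the group completion of Section \ref{sec:square} with the
  topological groupoid of complex vector spaces. This gives a map
  $Y^u(X)\to\Omega^\infty(ku\wedge X)$, which is Segal's equivalence
  \cite{Se}. (Here $Y^u(X)_{hU}$ and $BU$ are simply connected, so the
  acyclic maps to their group completions are equivalences.) By Lemma
  \ref{lem:decomp}, the maps in
  \[\Bcom U(n)\leftarrow Y^u_n(B\mu)\to Y^u_n(BS^1)\leftarrow Y^u_n(X)
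    \to\Omega^\infty(ku\wedge X)\]
  are isomorphisms on $H_i$ for $n>i$. The right ends of the two chains
  have the same homology by Suslin's theorem. This proves (1).

  By the theorem of Pettet and Souto \cite{PS}, the inclusion
  $\Bcom U(n)\to\Bcom GL_n(\C)$ is an equivalence. For $k=\C$, restoring
  the topology thus maps the first chain to the second. On the right
  ends this map is induced by $K(\C)\to ku$, which proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:milnor}, part (3)]
  For a compact Lie group $G$, Okay and Williams show that
  $\colim_jB(\Z/\ell^j,G)\to\Bcom G$ is an $\F_\ell$-homology
  isomorphism \cite[Section 4]{OW}. The same then holds for the Lie
  group $GL_n(\R)$. Indeed, replacing it by $O(n)$ does not change the
  homotopy type of the target, by \cite{PS}. Nor does it change that of
  the source, whose spaces of simplices are finite unions of conjugacy
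  classes. By Lemma \ref{lem:semisimple}(1), it remains to compare
  $B(\Z/m,GL(\R)^\delta)$ with $B(\Z/m,GL(\R))$.

  The first space has the homology of $\Omega^\infty\tK_{\Z/m}(\R)$, by
  (\ref{dgr:torsion}). Define $K^{\mathrm{top}}_{\Z/m}(\R)$ in the same
  way, using topological groupoids of representations. In the
  fundamental group of $B(\Z/m,GL(\R))_{hGL(\R)}$, even permutation
  matrices are trivial. Any two elements can therefore be given disjoint
  supports, so this group is abelian. The acyclic map to the group
  completion is then an equivalence, and
  \[B(\Z/m,GL(\R))\simeq\Omega^\infty\tK^{\mathrm{top}}_{\Z/m}(\R).\]
  In each simplicial degree, the map
  $K_{\Z/m}(\R)\to K^{\mathrm{top}}_{\Z/m}(\R)$ is a finite product of
  copies of $K(\R)\to ko$ and $K(\C)\to ku$. It is thus an equivalence
  mod $\ell$. The reduced spectra are connected, so their infinite loop
  spaces have the same $\F_\ell$-homology.
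\end{proof}

\appendix
\section{Subgroups normalized by elementary matrices}

The following lemma was used in Section \ref{sec:square}. Its proof is
the double commutator argument familiar from Bass's work \cite{Ba}.

\begin{lemma}\label{lem:bass}
  Let $L$ be a ring.
  \begin{enumerate}
  \item Let $B$ be an $L$-bimodule and let $N\subset N'\subset M(B)$ be
    $E(L)$-submodules. Then there are a bimodule quotient $B/B'$ and an
    equivariant map $N'/N\to M(B/B')$ whose kernel is a trivial module.
  \item An abelian subgroup $N\subset GL(L)$ normalized by $E(L)$ lies
    in $1+M(B)$ for an ideal $B$ with $B^2=0$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  In both parts, let $\nu\in N$ be supported on the first $n$ indices.
  Take $i,j\leq n$, distinct $r,s>n$, and $\lambda,\mu\in L$.

  For (1), let $B'$ be the sub-bimodule generated by the entries of the
  elements of $N$. Writing the conjugation action with a dot, we have
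  \[(e_{ri}(\lambda)-1)\cdot(e_{js}(\mu)-1)\cdot\nu
    =-\lambda\nu_{ij}\mu\,E_{rs}.\]
  After conjugating by signed permutation matrices, we see that $N$
  contains every matrix over $B'$ with zero diagonal. An elementary
  matrix changes a diagonal matrix only by off-diagonal terms. Hence
  $M(B')/N$ is a trivial module, and it contains the kernel of
  $N'/N\to M(B/B')$.

  For (2), let $B$ be the ideal generated by the entries of all the
  $\nu-1$. The identity
  \[[e_{ri}(\lambda),[\nu,e_{js}(\mu)]]
    =e_{rs}\bigl(\lambda(\nu-1)_{ij}\mu\bigr)\]
  shows in the same way that $N$ contains every elementary matrix with
  entry in $B$. Since $N$ is abelian,
  $e_{13}(bb')=[e_{12}(b),e_{23}(b')]=1$ for all $b,b'\in B$.
\end{proof}

\end{document}
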